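\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\Hf}{\mathfrak{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\bs}{\backslash}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\title{The Wiman--Edge pencil among all families of\\ curves with symmetry}
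\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farb and Looijenga uniformized the moduli space of genus $6$ curves with a faithful $\Af_5$-action by a noncongruence subgroup of $\PSL_2(\Z)$, and showed that every degeneration of this family has only rational components. We classify the universal families with this property, for all finite groups and all genera. There are four families of curves, of genus $3$, $4$, $6$ and $9$, and we uniformize each of them. The Wiman--Edge pencil is the only one with a nonsolvable group.

We then show that without the condition on degenerations the uniformizing group is arbitrary. Every finite index subgroup of $\PSL_2(\Z)$ uniformizes a family of genus $g$ curves with an action of an alternating group of order $12(g-1)$. The action of the outer automorphism on the base can be prescribed as well.
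\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{Wiman--Edge pencil} is the universal family of genus $6$ curves with a faithful action of $\Af_5$; see \cite{Edge,DFL}. Farb and Looijenga \cite[Theorem 1.1]{FL} proved that its base is $\G\bs\Hf$ for a noncongruence subgroup $\G\subset\PSL_2(\Z)$ of index $18$. They also proved that the stable curve over each of the five cusps has only rational components, and that the outer automorphism of $\Af_5$ acts through a subgroup $\tG\subset\PSL_2(\Z)$ containing $\G$ with index $2$. Later papers, such as \cite{Stover,HY}, study the same pencil and its Wiman curve in more depth.

Here we let the group and the genus be arbitrary, and we answer two questions. Which families degenerate as this one does? Which pairs $\G\subset\tG$ occur?

For a finite group $G$, a \emph{$G$-curve} is a compact connected Riemann surface of genus $g\ge2$ with a faithful $G$-action. Its \emph{type} $(h;p_1,\dots,p_\ell)$ records the genus of the quotient orbifold and the orders of its orbifold points. By a \emph{family of $G$-curves} we mean the universal family over a connected component of the moduli stack of $G$-curves. We call a family \emph{rationally degenerate} if it has positive dimension and every singular stable curve that is a limit of its members has only rational irreducible components.

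Let $V=\F_2^2$, with its standard action of $\Sf_3$. We write $R_n$ for the graph with one vertex and $n$ loops, and $mK_n$ for the complete graph on $n$ vertices with each edge taken $m$ times.

\begin{theorem}[{\bf Rationally degenerate families and their uniformization}]\label{thm:four}
For each row of the following table, the $G$-curves of the given type form a single family, and this family is rationally degenerate.
\begin{center}\small\upshape
\begin{tabular}{c|c|c|c|l}
$g$ & $G$ & type & index & cusp widths and dual graphs\\ \hline
$3$ & $\Sf_4$ & $(0;3,2,2,2)$ & $9$ & $2$: $K_4$;\quad $3$: $4K_2$;\quad $4$: $R_3$\\
$4$ & $\Sf_4$ & $(0;4,2,2,2)$ & $4$ & $1$: $2K_3$;\quad $3$: $R_4$\\
$6$ & $\Af_5$ & $(0;3,2,2,2)$ & $18$ & $2$: Petersen;\quad $3,3$: $K_5$;\quad $5,5$: $R_6$\\
$9$ & $V^2\rtimes\Sf_3$ & $(0;3,2,2,2)$ & $18$ & $3,3$: $K_{4,4}$;\quad $4,4,4$: $2K_4$
\end{tabular}
\end{center}
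Moreover:
\begin{enumerate}
\item[(i)] Every rationally degenerate family, for any finite group and any genus, is one of these four, or arises from one of them by restricting the action to a subgroup of index $2$.
\item[(ii)] The base is $\G\bs\Hf$, where $\G\subset\PSL_2(\Z)$ has the listed index, and passage to the quotient orbifold is the natural map to $\PSL_2(\Z)\bs\Hf$. For $g=4$ the group $\G$ is conjugate to $\G_0(3)$. In the other cases it is noncongruence.
\item[(iii)] The completed base has genus zero. Its cusps, and the dual graphs of the stable curves over them, are as listed.
\item[(iv)] For $g=6$ and $g=9$ the group $\G$ is torsion-free, and the family extends to a stable family over the completed base. It is a pencil in $|-2K|$ on a del Pezzo surface of degree $g-1$.
\end{enumerate}
\end{theorem}

The genus $6$ row is the theorem of Farb and Looijenga. The genus $3$ row is the classical pencil of quartics with octahedral symmetry; see \cite{MSSV} for tables of large group actions in low genus. The main point is (i). It is a global statement: there are infinitely many families with \emph{one} degeneration into rational curves, even with $|G|=12(g-1)$, as in Herrlich's work on Mumford curves \cite{Herrlich}. We prove Theorem~\ref{thm:four} in \S\ref{sec:four} by studying the total space as an algebraic surface. The proof also explains the number $18$.

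Our second result shows that if the condition on degenerations is dropped, then every pair $\G\subset\tG$ occurs. This holds even if we keep the type $(0;3,2,2,2)$ of the Wiman--Edge pencil and insist on an alternating group.

\begin{theorem}[{\bf Every modular curve occurs}]\label{thm:all}
Let $\G\subset\tG$ be finite index subgroups of $\PSL_2(\Z)$ with $[\tG:\G]\le2$. For infinitely many $n$ there is a family of $\Af_n$-curves of type $(0;3,2,2,2)$, and so of genus $1+n!/24$, such that:
\begin{enumerate}
\item[(i)] The base is $\G\bs\Hf$, and passage to the quotient orbifold is the natural map to $\PSL_2(\Z)\bs\Hf$.
\item[(ii)] If $\tG\ne\G$, then the outer automorphism of $\Af_n$ preserves the family and acts on the base as the generator of $\tG/\G$. If $\tG=\G$, then it takes the family to a different one.
\end{enumerate}
\end{theorem}

In \S\ref{sec:alt} we prove a version for every type (Theorem~\ref{thm:general}). It identifies the groups that occur with the congruence subgroups, in the sense of mapping class groups. In quotient genus $h\le2$ these are all the finite index subgroups.

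It was known from work of Asada \cite{Asada} and Ellenberg--McReynolds \cite{EM} that every modular curve is a quotient of a moduli space of branched covers of elliptic curves; see \cite{Chen2}. There neither the group nor the ramification order is controlled. Chen--Lubotzky--Tiep \cite{CLT} found finite simple characteristic quotients of the free group of rank $2$, and Hanany \cite{Hanany} found alternating ones. These results are analogous to the case $\tG=\PSL_2(\Z)$.

Several of our tools have earlier sources. Chen \cite{Chen} obtains divisibility of the index from the degree of a line bundle, as we do in \S\ref{sec:surface}. The argument in \S\ref{sec:level} adapts one that Boggi \cite{Boggi} gave for the hyperelliptic involution. Lemma~\ref{lem:regular} is a surface group version of a result of Bryant--Kov\'acs \cite{BK}. Funar--Lochak \cite{FuL} obtain invariant simple quotients from point-pushing subgroups, and our proof of multiple transitivity follows Dunfield--Thurston \cite{DT}.

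Theorem~\ref{thm:all} produces one component of a moduli space, and its values of $n$ are sparse. We do not know whether all large $n$ occur. We also do not know whether the genus of a non-isotrivial stable family over $\Pb^1$ with a fiberwise action of a group of order $12(g-1)$ is bounded.

\section{Riemann surfaces with symmetry and their orbifolds}\label{sec:setup}

This section fixes notation. For the facts that we recall, see \cite[\S2.2]{FL} and \cite{BR,MH}.

\subsection{Bases of families}
Let $O$ be a closed oriented hyperbolic $2$-orbifold, with underlying surface $\Sigma$ and set of orbifold points $Y$. Write $O=\Delta\bs\Hf$. Let $\Ac$ be the group of orientation-preserving automorphisms of $\Delta$. Its quotient by the inner automorphisms is the mapping class group $M$ of $O$. For $\G\subset M$ we write $\Ac_\G$ for the preimage of $\G$ in $\Ac$.

A $G$-curve with quotient $O$ is given by a surjection $\phi:\Delta\to G$ with torsion-free kernel, up to conjugation in $G$. Let $\G_\phi\subset M$ be the stabilizer of the conjugacy class of $\phi$, and let $\tG_\phi$ be the stabilizer of $\ker\phi$. The base of the family through $\phi$ is the quotient of the Teichm\"uller space of $O$ by $\G_\phi$. The stabilizer of this family in $\Out(G)$ is $\tG_\phi/\G_\phi$, acting on the base in the natural way.

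For the type $(0;m,2,2,2)$ with $m\ge3$, we view $\phi$ as a generating triple $(a,b,c)$ of involutions whose product $u=abc$ has order $m$. The braid group $B_3$ acts on such triples by
\[
\sigma_1(a,b,c)=(aba,a,c),\qquad \sigma_2(a,b,c)=(a,bcb,b).
\]
The generator of its center acts as conjugation by $u$. The quotient of $B_3$ by its center is $M=\PSL_2(\Z)$, and the Teichm\"uller space is $\Hf$. The cusps of $\G_\phi$ are the $\la\sigma_1\ra$-orbits on the conjugacy classes of triples in the orbit of $\phi$, and their widths are the sizes of these orbits.

\subsection{Degenerations}
We write $|x|$ for the order of $x\in G$. A pair $(x,y)$ of nontrivial elements defines a Galois cover of $\Pb^1$ with group $\la x,y\ra$ and ramification orders $|x|,|y|,|xy|$. We call the pair \emph{spherical} if this cover is rational, that is, if
\[
1/|x|+1/|y|+1/|xy|>1.
\]
In that case either $xy=1$, or $\la x,y\ra$ is the corresponding triangle group. The latter is dihedral, $\Af_4$, $\Sf_4$ or $\Af_5$, so its center has order at most $2$.

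A $G$-curve of type $(0;p_1,\dots,p_4)$ is given by a tuple $(g_1,\dots,g_4)$ with product $1$. When the first two orbifold points collide, it tends to an admissible cover whose components are copies of the covers defined by $(g_1,g_2)$ and $(g_3,g_4)$. The stable limit is obtained by contracting rational components.

All other limits arise in this way after applying Hurwitz moves $(x,y)\mapsto(xyx^{-1},x)$ to consecutive entries. These moves can make any two entries consecutive without changing them. So the family is rationally degenerate if and only if
\begin{equation}\tag{R}
\text{any two entries of any Hurwitz equivalent tuple form a spherical pair.}
\end{equation}
For the type $(0;m,2,2,2)$, put $r=|ab|$ and note that $r\ge2$. Condition (R) says that $1/m+1/r>1/2$ for every triple in the orbit. The stable curve over the cusp of $(a,b,c)$ then has a dual graph with vertex set $G/\la c,u\ra$ and edge set $G/\la a,b\ra$. The base edge joins the base vertex to its translate by $a$.

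\section{Rationally degenerate families}\label{sec:four}

In this section we prove Theorem~\ref{thm:four}. Group theory suffices for all types except $(0;3,2,2,2)$.

\subsection{The other types}

\begin{lemma}\label{lem:dim}
A rationally degenerate family has type $(1;m)$ or $(0;p_1,p_2,p_3,p_4)$.
\end{lemma}
\begin{proof}
If $h\ge2$, or if $h=1$ and $\ell\ge2$, pinch a curve in $O$ that cuts off a one-holed torus. The components of the limit above that torus are not rational.

If $h=0$ and $\ell\ge5$, let two orbifold points collide. The other side has $\ell-2$ branch points besides the node. A Galois cover $\Pb^1\to\Pb^1$ has at most three branch points. So $\ell=5$, and any two entries of the defining tuple have product $1$. Then all five entries equal the same involution, and their product is not $1$.
\end{proof}

We use Coxeter's result \cite{Coxeter} that imposing $\sigma_1^3=1$, resp.\ $\sigma_1^4=1$, on $B_3$ gives a finite group in which $(\sigma_1\sigma_2)^3$ has order $2$, resp.\ $4$.

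\begin{lemma}\label{lem:other}
Suppose that a rationally degenerate family does not have type $(0;3,2,2,2)$. Then one of the following holds:
\begin{enumerate}
\item[(a)] the type is $(0;4,2,2,2)$ and $G=\Sf_4$;
\item[(b)] the type is $(1;2)$ and $G=\Af_4$;
\item[(c)] the type is $(0;3,3,2,2)$ and $G=V^i\rtimes\Af_3$ with $i\in\{1,2\}$.
\end{enumerate}
In cases (b) and (c) the family is unique up to $\Aut(G)$.
\end{lemma}
\begin{proof}
For the type $(1;m)$ we have generators $x,y$ whose commutator has order $m$. Pinching the curve that corresponds to $x$ gives components with ramification orders $|x|,|x|,m$. So $|x|=2$, or else $|x|=3$ and $m=2$. The same holds for $y$, $xy$ and $xy^{-1}$, and for every pair in the orbit. As $G$ is nonabelian, $x,y,xy$ are not all involutions, so $m=2$.

If $x,y,xy,xy^{-1}$ all had order $3$, then $|G|$ would divide $27$. So we may assume that $|x|=2$. If $y$ or $xy$ were also an involution, then $G$ would be dihedral of order at most $6$, with no commutator of order $2$. Hence $(|x|,|y|,|xy|)=(2,3,3)$. This gives (b) and its uniqueness.

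Now let $h=0$, and call an entry of the tuple \emph{large} if its order is at least $3$. There is at least one large entry. By (R), two large entries have a product of order at most $2$, and they are mutually inverse unless one of them has order $3$.

\smallskip\noindent\emph{At least three large entries.}
Since $g_1g_2=(g_3g_4)^{-1}$, this product has order at most $2$ for every tuple in the orbit. The braid $\sigma_1^2$ conjugates $g_1,g_2$ by $g_1g_2$, so $\sigma_1^4$ acts trivially on the $B_3$-orbit of $(g_1,g_2,g_3)$. By Coxeter's result $g_4^4$ is central, and by symmetry every entry of order $3$ is central. A spherical pair with a large central member has product $1$. So any two large entries are mutually inverse, which is impossible for three of them.

\smallskip\noindent\emph{Two large entries.}
Write the tuple as $(a,b,x,y)$ with $a,b$ involutions. Then $ab=(xy)^{-1}$ has order at most $2$, so $a$ commutes with $b$. Applying powers of $\sigma_2^2$, we see that $a$ commutes with every conjugate of $b$ under $\la bx\ra$. So $a$ centralizes the normal closure $N_b$ of $b$ in $\la b,x\ra$.

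The quotient $\la b,x\ra/N_b$ is cyclic of order $d=\gcd(|x|,|bx|)$, so $x^d$ is central in $\la a,x\ra$. Hence $|x|$ divides $2d$. As $(b,x)$ is spherical, this leaves $(|x|,|bx|)=(3,3)$ or $(4,2)$. The same holds for $(|y|,|ya|)$, and $ya=(bx)^{-1}$, so $|x|=|y|$. If this order is $4$, then $xy=1$ and $a=b$ for all tuples of this shape in the orbit. Then $N_b=\la b\ra$, which is false in the dihedral group $\la b,x\ra$.

So $\la b,x\ra\cong\Af_4$ and $N_b\cong V$. The tuple $(b,a,x,y)$ is also in the orbit, so the normal closure $N_a$ of $a$ in $\la a,x\ra$ is also a copy of $V$. The two copies commute and are irreducible under $x$, which gives (c). If $N_a\ne N_b$, then the tuple is unique up to $\Aut(G)$. If $N_a=N_b$, then a power of $\sigma_2^2$ makes $b=a$, and the tuple is again unique up to $\Aut(G)$.

\smallskip\noindent\emph{One large entry.}
The type is $(0;m,2,2,2)$ with $m\ge4$, so $r\le3$ throughout the orbit. If always $r=3$, then $\sigma_1^3$ acts trivially, and $u^2$ is central by Coxeter's result. This is impossible, as $\la c,u\ra$ is $\Sf_4$ or $\Af_5$. So some triple has $r=2$. Then $G$ is a quotient of the Coxeter group given by the orders of $ab,bc,ac$. That group has type $A_1^3$, $A_1\times A_2$ or $A_3$, and $abc$ has order $2$, $6$ or $4$ in it. The second case would give $m=6$ and a triple with $r=3$, contrary to (R). So $m=4$ and $G=\Sf_4$.
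\end{proof}

\subsection{The total space for type $(0;3,2,2,2)$}\label{sec:surface}

Consider a rationally degenerate family of type $(0;3,2,2,2)$. Here $|G|=12(g-1)$, and $2\le r\le5$ for every triple in the orbit. Let $\G_1\subset\G_\phi$ be the stabilizer of $(a,b,c)$ up to conjugation by powers of $u$. The curve $\G_1\bs\Hf$ parametrizes members of the family with a marked fixed point of $u$. We call these \emph{pointed $G$-curves}.

\begin{lemma}\label{lem:width}
The cusp of $\G_1$ defined by $(a,b,c)$ has width $r=|ab|$.
\end{lemma}
\begin{proof}
We have $\sigma_1^w(a,b,c)=((ab)^wa,(ab)^wb,c)$. If this is the conjugate of $(a,b,c)$ by $u^j$, then $u^j$ commutes with $c$. The group $\la c,u\ra$ is $\Sf_3$, $\Af_4$, $\Sf_4$ or $\Af_5$. So $u^j=1$, and $r$ divides $w$.
\end{proof}

\begin{proposition}\label{prop:surface}
Assume that $g>3$. Then $\G_1$ is torsion-free, of genus zero, and of index $6k$ with $k\in\{3,6\}$. The family over $\G_1\bs\Hf$ extends to a stable family $S\to\Pb^1$ with $S$ smooth, and $G\bs S$ is the Hirzebruch surface of degree $k$. The translates of the marked point are $|G|/3$ disjoint sections $E_i$. If $F$ is a fiber, then
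\begin{equation}\label{eq:K}
E_i^2=-k/3,\qquad K_S\equiv\tfrac12\textstyle\sum_iE_i+(\tfrac k2-2)F .
\end{equation}
\end{proposition}
\begin{proof}
An automorphism of a pointed $G$-curve commutes with $G$, so it fixes all $4(g-1)$ translates of the marked point. A nontrivial automorphism has at most $2g+2$ fixed points. As $g>3$, pointed $G$-curves have no nontrivial automorphisms. So $\G_1$ is torsion-free and $\G_1\bs\Hf$ is a fine moduli space. If its genus is $\gamma$, then by Riemann--Hurwitz and Lemma~\ref{lem:width},
\begin{equation}\label{eq:cusps}
\textstyle\sum_{\text{cusps}}(6-r)=12-12\gamma .
\end{equation}
Every term on the left is positive. So $\gamma=0$, and there are at most $12$ cusps.

The braid $\sigma_1^r$ is supported on a disk containing two orbifold points of order $2$. The preimage of this disk is a union of annuli, each of degree $2r$. The braid lifts to the product of one Dehn twist in each annulus. This lift commutes with $G$ and fixes the marked point, so it is the monodromy around the cusp. The complementary pieces are spheres with $3$, $4$, $6$ or $12$ holes, so no two annuli are isotopic. Hence the family extends to a stable family with smooth total space $S$. The fiber over a cusp of width $r$ has $|G|/2r$ nodes.

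At a node $zw=t$ the stabilizer is dihedral of order $2r$ and acts as a reflection group, with invariants $t$ and $z^r+w^r$. Elsewhere the stabilizers are cyclic reflection groups. So $G\bs S$ is smooth. Its fibers are irreducible and rational, so it is a $\Pb^1$-bundle.

The branch locus consists of a section $e$, with ramification order $3$, and a disjoint trisection $R$, with ramification order $2$. Put $e^2=-k$ and let $f$ be a fiber. Then $R\equiv3(e+kf)$, so the discriminant of $R\to\Pb^1$ has degree $6k$. Below a node $R$ has the equation $x^2=4t^r$, so this degree is also $\sum r$, the index of $\G_1$.

The pullback of $e$ is $3\sum E_i$. By Hurwitz's formula $K_S$ is the pullback of
\[
-2e-(k+2)f+\tfrac23e+\tfrac12R\equiv\tfrac16e+(\tfrac k2-2)f .
\]
This gives \eqref{eq:K}. In particular $3$ divides $k$.

By \eqref{eq:cusps} there are $k+2$ cusps, so $k\in\{3,6,9\}$. If $k=9$, then ten cusps have width $5$ and one has width $4$. Suitable parabolic generators of $\G_1$, one for each cusp, have product $1$. Exactly one of them would be nontrivial in $\PSL_2(\F_5)$, which is absurd.
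\end{proof}

\begin{lemma}\label{lem:dP}
If $k=3$, then contracting the $E_i$ gives a del Pezzo surface of degree $g-1$, on which the fibers form a pencil in $|-2K|$. In particular $|G|\le108$.
\end{lemma}
\begin{proof}
The $E_i$ are $(-1)$-curves. After contracting them, \eqref{eq:K} gives $-2K\equiv F'$, where $F'$ is the image of $F$. The divisor $F'$ is ample, because it is the pullback of a ruling of the cone $\Pb(1,1,3)$ under a finite map. Its self-intersection is $|G|/3$. So $K^2=|G|/12$, and the degree of a del Pezzo surface is at most $9$.
\end{proof}

\begin{proposition}\label{prop:perfect}
If $G$ is perfect, then $G=\Af_5$.
\end{proposition}
\begin{proof}
We have $|G|\ge60$, so Proposition~\ref{prop:surface} applies. If $k=3$, we are done by Lemma~\ref{lem:dP}. So let $k=6$. There are eight cusps, with widths summing to $36$. Some width is then $5$, so $G$ contains $\Af_5$.

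The perfect groups of order at most $600$ that contain $\Af_5$ are $\Af_5$ and $\Af_6$. The group $\Af_6$ has no action of type $(0;3,2,2,2)$. Indeed, $u$ is a $3$-cycle in one of its two actions on six points. This would give a connected cover of $\Pb^1$ of degree $6$ with total ramification $8<10$. So we may assume that $|G|>600$, and we derive a contradiction.

By \eqref{eq:K} we have $K_S\equiv F+\frac12\sum E_i$ and $K_S\cdot E_i=0$. So $S$ is minimal of general type, with $K_S^2=|G|/6$. Its Euler characteristic is $-|G|/3+\sum|G|/2r$. By convexity $\sum1/r\ge\frac44+\frac45$. Noether's formula now gives $\chi(\mathcal O_S)\ge11|G|/180$, and hence
\[
3p_g-7\ \ge\ 3\chi(\mathcal O_S)-10\ \ge\ \tfrac{11}{60}|G|-10\ >\ K_S^2 .
\]
By the theorem of Castelnuovo and Beauville \cite[Th\'eor\`eme 5.5]{Beauville}, the canonical map of a minimal surface of general type with $K^2<3p_g-7$ has degree $2$ onto a birationally ruled surface. Let $\iota$ be the resulting involution of $S$. It commutes with $G$ and descends to $G\bs S$, so it permutes the fibers and permutes the $E_i$.

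We claim that $\iota$ fixes no curve pointwise. Suppose first that it fixes a horizontal curve. Then it preserves every fiber. The general orbifold of type $(0;3,2,2,2)$ has no nontrivial automorphism, so $\iota$ is a central element of $G$. It has fixed points on smooth fibers, so it is one of $a,b,c$. Then $G/\la\iota\ra$ is generated by two involutions and $G$ is solvable, a contradiction.

Suppose next that $\iota$ fixes a component of a fiber. As $G$ is transitive on the components, $\iota$ fixes the whole fiber, and so it preserves each $E_i$. It then gives isomorphisms between fibers as pointed $G$-curves. Since the base is their fine moduli space, $\iota$ is the identity. This proves the claim.

So $S/\iota$ has only nodes, and its canonical class pulls back to $K_S$. It is therefore of general type. This contradicts its being birationally ruled.
\end{proof}

\subsection{Proof of the classification}

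\begin{proof}[Proof of Theorem~\ref{thm:four}]
We first verify the table. The genus $6$ row is \cite[Theorem 1.1]{FL}.

Let $G=W\rtimes\Sf_3$ with $W=V^i$ and $i\in\{1,2\}$, and consider the type $(0;3,2,2,2)$. Every element of $G$ has order at most $4$, so (R) holds. A generating triple has one entry in $W$, and the other two generate a complement to $W$. The complements are the normalizers of the Sylow $3$-subgroups, so these ordered pairs form one free orbit under conjugation. The entry in $W$ can be any generator of $W$ as an $\Sf_3$-module. There are $3$ such generators for $i=1$ and $6$ for $i=2$. So there are $9$, resp.\ $18$, conjugacy classes of triples.

The centralizer of $u$ is $\la u\ra$, so $\G_\phi=\G_1$ and Lemma~\ref{lem:width} gives the widths. The classes with $c\in W$ have $r=3$, and form one cusp, resp.\ two cusps. The other classes have $r=2$ if $a$ and $b$ commute, and $r=4$ otherwise. For $i=1$ two of these six classes have $r=2$. For $i=2$ none of the twelve does, since a vector fixed by a transposition cannot generate $W$.

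For $i=1$ every orbit contains the unique cusp of width $3$, so there is one orbit. For $i=2$ there is one orbit by Proposition~\ref{prop:surface}.

For $\Sf_4$ and the type $(0;4,2,2,2)$, a generating triple consists of three transpositions. So $r\le3$ and (R) holds. A $4$-cycle has $16$ factorizations into three transpositions, and they form a single $B_3$-orbit. They fall into four conjugacy classes. One has $r=2$, and the other three have $r=3$ and are permuted cyclically by $\sigma_1$. So $\G$ has index $4$ and contains the normal closure $\G(3)$ of $\sigma_1^3$. Hence it is conjugate to $\G_0(3)$.

In all cases the genus of the base is zero by Riemann--Hurwitz. The set of cusp widths of a congruence subgroup is closed under least common multiples \cite{Larcher}, so $\G$ is noncongruence for $g\ne4$.

The dual graphs follow from their description in \S\ref{sec:setup}. For $g=9$ and $r=3$, put $V_1=W\cap\la c,u\ra$. Then $W=V_1\oplus aV_1a$ acts simply transitively on the edges, and the graph is $K_{4,4}$. In the other cases with $g\ne6$, the group $G$ acts on the vertices as the full symmetric group, so the numbers of vertices and edges determine the graph. Part (iv) follows from Proposition~\ref{prop:surface} and Lemma~\ref{lem:dP}, since $\G_\phi=\G_1$ for $\Af_5$ too.

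It remains to prove (i). Restricting the rows $g=3,4,9$ to subgroups of index $2$ gives families as in Lemma~\ref{lem:other}(b) and (c). By uniqueness, it gives all of those families. So by Lemmas~\ref{lem:dim} and~\ref{lem:other} and Proposition~\ref{prop:perfect}, we may assume that the type is $(0;3,2,2,2)$ and that $G$ is not perfect.

As $G$ is generated by involutions, it has a subgroup $G^+$ of index $2$. This subgroup contains $u$ and exactly one of $a,b,c$, so it acts with type $(0;3,3,2,2)$. The resulting family of $G^+$-curves is also one-dimensional, so it has the same closure in the moduli space of stable curves. By Lemma~\ref{lem:other} we have $G^+=W\rtimes\la u\ra$, with $W$ elementary abelian of order $4$ or $16$ and $u$ acting without fixed points.

The group $G/W$ has order $6$ and is generated by involutions, so it is $\Sf_3$. The normalizer of $\la u\ra$ is a complement to $W$. Finally, $V$ is a projective $\F_2[\Sf_3]$-module and is the only nontrivial irreducible one. So $W$ is $V$ or $V^2$, as required.
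\end{proof}

\section{Covers of an orbifold with prescribed stabilizer}\label{sec:covers}

We now turn to Theorem~\ref{thm:all}, and let $O=\Delta\bs\Hf$ have any type. Call $\G\subset M$ a \emph{level subgroup} if it contains the kernel of $M\to\Out(\pi_1(\Sigma\ssm Y)/N)$ for some characteristic subgroup $N$ of finite index. These are usually called congruence subgroups of $M$; we avoid the term because of its other meaning for $\PSL_2(\Z)$.

For $h\le2$ every finite index subgroup is a level subgroup. This is due to Asada \cite{Asada} for $h\le1$, and to Boggi \cite{Boggi} for $h=2$ and $\ell\ge1$. The case $(h,\ell)=(2,0)$ follows from the case $(2,1)$ and fact (F3) below.

\subsection{Level subgroups are detected by the orbifold group}\label{sec:level}

The definition of a level subgroup allows covers with arbitrary ramification over $Y$. We show that the given orders $p_i$ suffice. A hat denotes profinite completion. We use three facts, in which $\Lambda$ is any Fuchsian group of finite covolume.

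\begin{enumerate}
\item[(F1)] Elements of $\Lambda$ that are conjugate in $\hat\Lambda$ are conjugate in $\Lambda$ \cite{FR}.

It follows that if $\Lambda=\pi\rtimes\la\tau\ra$, with $\pi$ torsion-free and $\tau\ne1$ elliptic, then $\tau$ commutes with no nontrivial $z\in\hat\pi$. Indeed, suppose that $z$ commutes with $\tau$. Let $N\subset\pi$ be normal of finite index in $\Lambda$, and take $z_0\in\pi\cap\hat Nz$. Then $z_0\tau z_0^{-1}$ is conjugate to $\tau$ in the Fuchsian group $N\la\tau\ra$. So some element of $Nz_0$ centralizes $\tau$, and it must be trivial. Thus $z\in\hat N$ for all $N$.

\item[(F2)] Open subgroups of $\hat\Lambda$ have trivial centralizer. This is because $\Lambda/N$ acts faithfully on $H_1(N)$ for every torsion-free normal subgroup $N$ of finite index. Hence an automorphism of $\hat\Lambda$ that is the identity on an open subgroup is the identity.

\item[(F3)] Let $T$ be a hyperbolic surface of finite type, let $z\in T$, and let $f$ be an element of the profinite completion of the pure mapping class group of $(T,z)$. If $f$ acts trivially on $\hat\pi_1(T,z)$, then its outer action on $\hat\pi_1(T\ssm z)$ is trivial.

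This is a consequence of Hoshi--Mochizuki \cite[Theorem B]{HM}. Write $\Pi_2$ for the profinite fundamental group of the configuration space of two points on $T$. Their theorem says that an outer automorphism of $\Pi_2$ preserving the fiber subgroups and the cuspidal inertia subgroups is determined by its effect on $\hat\pi_1(T)$. So a lift of $f$ acts on $\Pi_2$ as conjugation by some element. By (F2), that element lies in the kernel $\hat\pi_1(T\ssm z)$ of $\Pi_2\to\hat\pi_1(T,z)$.
\end{enumerate}

\begin{proposition}\label{prop:level}
Let $\G\subset M$ be a level subgroup. There is a characteristic subgroup $K_0\subset\Delta$ of finite index such that every element of $\Ac$ acting trivially on $\Delta/K_0$ lies in $\Ac_\G$.
\end{proposition}
\begin{proof}
By compactness, it suffices to show that an element $f\in\hat M$ with trivial outer action on $\hat\Delta$ has trivial outer action on $\hat\pi_1(\Sigma\ssm Y)$. By (F1), $f$ lies in the closure of the pure mapping class group. That group is trivial if $(h,\ell)=(0,3)$, so we exclude this case.

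We turn the orbifold points into punctures one at a time. So we allow $O$ to have punctures. Let $y$ be an orbifold point of order $p$, and let $\Delta'$ be the orbifold group of $O\ssm y$. Assuming that the outer action of $f$ on $\hat\Delta$ is trivial, we show the same for $\hat\Delta'$.

Make $y$ an ordinary point. The resulting orbifold has positive genus or at least three special points. So it has a connected finite cover of even degree by a surface $T^\flat$; in the spherical case, note that the triangle group has even order. The preimage of $y$ in $T^\flat$ has an even number of points. Giving them local monodromies $1$ and $-1$ in equal numbers, we get a $\Z/p$-cover $T\to T^\flat$ that is totally ramified there and unramified elsewhere.

Then $T\to O$ is an orbifold covering by a hyperbolic surface. It need not be Galois. However, a generator $\tau$ of $\Z/p$ fixes \emph{every} point of the preimage $Z=\{z_1,\dots,z_m\}$ of $y$. Put $T_j=T\ssm\{z_1,\dots,z_j\}$.

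Represent $f$ by an automorphism of $\hat\Delta'$ that induces the identity on $\hat\Delta$. It is a limit of automorphisms of $\Delta'$ that come from mapping classes and act trivially on any given finite characteristic quotient of $\Delta$. If this quotient is large enough, they preserve the subgroups belonging to $T$ and $T/\tau$, and act trivially on their quotient $\la\tau\ra$. So they define mapping classes of $(T,Z)$ that commute with $\tau$. By (F1) we may assume that they fix each point of $Z$ and each puncture. In this way $f$ acts on each $\hat\pi_1(T_j,z_{j+1})$, commuting with $\tau$.

We show by induction that $f$ is inner on $\hat\pi_1(T_j)$. This holds for $j=0$. If it holds for $j$, then $f$ acts on $\hat\pi_1(T_j,z_{j+1})$ as conjugation by some $v$. By (F2), $v$ is fixed by $\tau$, and so $v=1$ by (F1). By (F3), $f$ is inner on $\hat\pi_1(T_{j+1})$. Finally $\hat\pi_1(T_m)$ is open in $\hat\Delta'$, so $f$ is inner on $\hat\Delta'$ by (F2).
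\end{proof}

\subsection{Prescribing the stabilizer and a character}

\begin{lemma}\label{lem:regular}
Let $\pi$ be a closed orientable surface group of genus at least $2$, and let $p$ be a prime. Let a group $A$ act on $\pi$ by automorphisms, with image $Q$ in $\PGL(H_1(\pi;\F_p))$. Then $\pi$ has $A$-invariant normal subgroups $U'\subset U$ of $p$-power index with $U/U'\cong\F_p[Q]$ as an $A$-module.
\end{lemma}
\begin{proof}
Let $\pi^{(n)}$ be the lower central series. By Labute \cite{Labute}, the Lie ring $\bigoplus\pi^{(n)}/\pi^{(n+1)}$ is torsion-free, and it is generated by $H_1(\pi)$ with the single relation $\sum[a_i,b_i]=0$. Let $\bigoplus L_n$ be its reduction modulo $p$. Fix a multiple $n>|Q|$ of $p-1$, so that $A$ acts on $L_n$ through $Q$.

We first work over $\overline\F_p$. Choose a linear form $\xi$ on $L_1$ whose line is fixed by no nontrivial element of $Q$. Choose an independent form $\eta$ that is orthogonal to $\xi$ for the intersection pairing. Then $v\mapsto\xi(v)e+\eta(v)f$ extends to a homomorphism to the Lie algebra with basis $e,f$ and $[e,f]=f$. On $L_n$ it equals $\lambda(\cdot)f$ for a linear form $\lambda$, and
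\[
w=[v_1,[\dots[v_{n-2},[v,v']]\dots]]\quad\text{has}\quad
\lambda(w)=\xi(v_1)\cdots\xi(v_{n-2})\,(\xi\wedge\eta)(v,v').
\]
Choose the vectors so that $\lambda(w)\ne0$, and so that for each $q\ne1$ in $Q$ some $\xi(qv_j)$ vanishes. Then $\lambda(qw)\ne0$ only for $q=1$, so the $qw$ are linearly independent. Free modules over a group algebra are injective, so by the Krull--Schmidt theorem $L_n$ contains $\F_p[Q]$ already over $\F_p$.

The group $\pi/\pi^{(n+1)}(\pi^{(n)})^p$ is finitely generated and nilpotent, and its torsion subgroup is the central subgroup $L_n$. So it is residually a finite $p$-group \cite{Gruenberg}, and it has a characteristic subgroup of $p$-power index that meets $L_n$ trivially. Let $U'$ be the preimage of this subgroup, and let $U$ be the preimage of its product with $\F_p[Q]$.
\end{proof}

\begin{proposition}\label{prop:pair}
Let $\G\subset\tG$ be level subgroups with $[\tG:\G]\le2$, and let $\epsilon:\Ac_{\tG}\to\{\pm1\}$ have kernel $\Ac_\G$. For every $s>0$ there are torsion-free normal subgroups $K'\subset K$ of finite index in $\Delta$, with $K/K'\cong\Z/3$, such that:
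\begin{enumerate}
\item[(a)] $\Ac_{\tG}$ preserves $K$ and $K'$, and acts on $K/K'$ by $\epsilon$;
\item[(b)] for $\alpha\in\Ac\ssm\Ac_{\tG}$, the group $\alpha(K)K/K$ has a quotient of order $5$;
\item[(c)] for all $\alpha\in\Ac$, the surface $\alpha(K)\bs\Hf$ has systole at least $s$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $K_0$ as in Proposition~\ref{prop:level}. By residual finiteness we may shrink it so that it is torsion-free and $K_0\bs\Hf$ has systole at least $s$.

Let $p\in\{3,5\}$, and let $Q_p$ be the image of $\Ac$ in $\PGL(H_1(K_0;\F_p))$. If $\alpha$ acts as a scalar on this homology group, then $\delta$ and $\alpha(\delta)$ act in the same way for all $\delta\in\Delta$. By Serre's lemma $\Delta/K_0$ acts faithfully on it. So $\alpha$ is trivial on $\Delta/K_0$ and lies in $\Ac_\G$. Thus $\Ac_{\tG}$ is the preimage of a subgroup $\widetilde Q_p\subset Q_p$, and $\epsilon$ factors through $\widetilde Q_p$.

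Take $U_p'\subset U_p\subset K_0$ as in Lemma~\ref{lem:regular}. Let $J_5\subset U_5$ be the preimage of $\F_5[\widetilde Q_5]$. Its stabilizer in $\Ac$ is exactly $\Ac_{\tG}$. Let $J_3\subset U_3$ be the preimage of the line spanned by $\sum_{q\in\widetilde Q_3}\epsilon(q)q$. Put
\[
K=J_5\cap J_3,\qquad K'=J_5\cap U_3'.
\]
These are normal in $\Delta$, since $\Ac_{\tG}$ contains the inner automorphisms. The indices of $J_5$ and $U_3'$ in $K_0$ are coprime, so $K/K'\cong J_3/U_3'$. This gives (a), and (c) is clear.

If $\alpha\notin\Ac_{\tG}$, then $\alpha(J_5)J_5/J_5$ is a nontrivial $5$-group. The subgroup $\alpha(K)$ has $3$-power index in $\alpha(J_5)$, so it maps onto this group. This gives (b).
\end{proof}

\section{Families with alternating symmetry}\label{sec:alt}

We now prove the general form of Theorem~\ref{thm:all}.

\begin{theorem}[{\bf Alternating families of any type}]\label{thm:general}
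Let $O=\Delta\bs\Hf$ be a closed oriented hyperbolic $2$-orbifold, and let $\G\subset\tG$ be subgroups of $M$ with $[\tG:\G]\le2$. Then $\G$ is a level subgroup if and only if, for infinitely many $n$, there is a surjection $\phi:\Delta\to\Af_n$ with torsion-free kernel such that $\G_\phi=\G$ and $\tG_\phi=\tG$.
\end{theorem}

Every $\G_\phi$ is a level subgroup, since $\Delta$ is a quotient of $\pi_1(\Sigma\ssm Y)$. For the converse we take $K'\subset K$ as in Proposition~\ref{prop:pair}, with $s$ large.

\subsection{A set of covers with three branch points}

Fix a $\Delta$-invariant triangulation of $\Hf$ and a vertex $\tilde x$ with trivial stabilizer. Put $C=K\bs\Hf$ and $D=K'\bs\Hf$, and let $g_D$ be the genus of $D$. Let $x\in C$ and $x_0\in D$ be the images of $\tilde x$, and let $X=\{x_0,x_1,x_2\}\subset D$ be the fiber over $x$.

By the Dehn--Nielsen--Baer theorem, $\Mod(C,x)$ is the group of orientation-preserving automorphisms of $K$, and $K$ itself is the point-pushing subgroup. Let $\Mc\subset\Mod(C,x)$ be the stabilizer of $K'$. Each element of $\Mc$ has a unique lift to $D$ fixing $x_0$. This lift exchanges $x_1$ and $x_2$ exactly when the element inverts $K/K'$. Restriction to $K$ gives a homomorphism $\Ac_{\tG}\to\Mc$.

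Put $\tH=\SL_2(\F_7)$ and $H=\PSL_2(\F_7)$, and let
\[
\nu=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\nu_j=\begin{pmatrix}1&0\\-j&1\end{pmatrix}\quad(j=1,2,4).
\]
These four matrices lie in one conjugacy class $\mathbf c_7$ of $\tH$. Let $\mathbf c_3$ be the class of the $56$ elements of order $3$. Define $\Omega$ as the set of conjugacy classes of homomorphisms $\pi_1(D\ssm X)\to H$ that have a lift to $\tH$ with local monodromy in $\mathbf c_3$ at $x_0$ and in $\mathbf c_7$ at $x_1,x_2$. The group $\Mc$ acts on $\Omega$, and hence so does $\Ac_{\tG}$. Let $\phi$ be the restriction of this action to $\Delta$.

Each of these homomorphisms is onto. Otherwise its image would have order $21$, and we would get a cyclic triple cover of $D$ branched only at $x_0$, which is impossible. Distinct elements of $\Omega$ have distinct kernels, because the outer automorphism of $H$ moves the class of $\nu$.

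\begin{lemma}\label{lem:test}
Let $W\subset D$ be a one-holed torus with $X$ in its interior, and let $v\in H^1(D;\Z)$. There is an element of $\Omega$ whose monodromy along a loop $\gamma\subset D\ssm W$ is trivial if and only if $v(\gamma)$ is even. In particular $|\Omega|\ge2^{2g_D-2}$.
\end{lemma}
\begin{proof}
Choose $a,b\in\tH$ generating a quaternion group of order $8$, so that $[a,b]=-1$. The element $y_0=-(\nu\nu_1)^{-1}$ has order $3$, and $[a,b]y_0\nu\nu_1=1$. This defines an $\tH$-cover of $W\ssm X$ that is trivial along $\partial W$. Glue it to the cover of $D\ssm W$ with monodromy $\gamma\mapsto a^{v(\gamma)}$.
\end{proof}

\subsection{The permutation group and its sign}

We use the genus stabilization theorem of Catanese--L\"onne--Perroni \cite{CLP} in the following special case. Let $L$ be a finite group with $H_2(L;\Z)=0$, and let the genus of $C$ be large in terms of $L$. Then any two connected $L$-covers of $C\ssm x$ with the same class of local monodromy are equivalent under $\Mod(C,x)$ and $\Aut(L)$.

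\begin{proposition}\label{prop:alt}
If $s$ is large, then the image of $K$ contains the alternating group of $\Omega$.
\end{proposition}
\begin{proof}
Take six distinct elements of $\Omega$, and lift them to $\tH$-covers as in the definition of $\Omega$. Form the fiber product over $D\ssm X$ of their $18$ translates under the deck group of $D\to C$. The $18$ associated $H$-covers have distinct kernels, so by Hall's lemma their fiber product is connected. As $\tH$ is a perfect central extension of $H$, the fiber product of the $\tH$-covers is connected too.

This fiber product is a Galois cover of $C\ssm x$ with group $L=\tH^6\wr\Z/3$. Its class of local monodromy does not depend on the six elements. Since $H_1(\tH)=H_2(\tH)=0$, we have $H_2(L)=0$.

The cover determines $D$, as its unique cyclic subcover of degree $3$. It also determines the six elements, as the $H$-subcovers of $D\ssm X$ with ramification order $3$ at $x_0$. So by \cite{CLP} the group $\Mc$ is transitive on the $6$-element subsets of $\Omega$. By the Livingstone--Wagner theorem it is $6$-transitive, and by the classification of finite simple groups its image is alternating or symmetric; see \cite[\S\S7.3, 9.4]{DM}.

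As $K$ is normal in $\Mc$, it remains to show that $K$ acts nontrivially. Choose a one-holed torus in $C$ that contains $x$ and over which $D\to C$ is trivial. Inside it choose nonseparating curves $\beta,\beta'$ that bound an annulus containing $x$. Pushing $x$ along a dual loop takes $\beta$ to $\beta'$. The lift of this push takes $\tilde\beta$ to $\tilde\beta'$, where these lifts bound an annulus that meets $X$ only in $x_0$. Apply Lemma~\ref{lem:test} with $v=0$ and with $W$ disjoint from $\tilde\beta$. The resulting element has trivial monodromy along $\tilde\beta$ and monodromy of order $3$ along $\tilde\beta'$. So it is not fixed.
\end{proof}

The group $H$ and the classes $\mathbf c_3,\mathbf c_7$ were chosen for the sake of the next result.

\begin{proposition}\label{prop:sign}
An element of $\Mc$ acts on $\Omega$ as an odd permutation if and only if it exchanges $x_1$ and $x_2$.
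\end{proposition}
\begin{proof}
The pure mapping class group of $(D,X)$ is perfect, since $g_D\ge3$ \cite[\S5.1]{FM}. So it suffices to show that a half twist $\sigma$ exchanging $x_1$ and $x_2$ is odd.

Write $g=g_D$. The set $\Omega$ is the quotient, by the free conjugation action of $H$, of the set of tuples
\[
(a_i,b_i;y_0,y_1,y_2)\in H^{2g}\times\mathbf c_3\times\mathbf c_7\times\mathbf c_7
\quad\text{with}\quad \textstyle\prod[a_i,b_i]\,y_0y_1y_2=1\text{ in }\tH .
\]
The half twist replaces $(y_1,y_2)$ by $(y_1y_2y_1^{-1},y_1)$. For $z\in\tH$ let $N(z)$ be the number of $(a_i,b_i;y_0)$ with $\prod[a_i,b_i]\,y_0z=1$. By Frobenius's formula,
\[
6N(z)=\sum_\chi\Big(\frac{168}{\chi(1)}\Big)^{2g}\chi(\mathbf c_3)\chi(z),
\]
where $\chi$ runs over the irreducible characters of $\tH$. The integer $168/\chi(1)$ is even except for the two principal series characters, which have degree $8$. Each of these takes the value $-1$ on $\mathbf c_3$, the value $1$ on elements of order $7$, and the value $0$ on elements of order $4$. Reducing modulo $2^{2g}$, we find that $N(z)$ is odd if $z$ has order $7$, and is divisible by $8$ if $z$ has order $4$.

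We now partition $\Omega$ by the conjugacy class of the pair $(y_1,y_2)$. The elements with $y_1=y_2$ are fixed by $\sigma$. The other commuting pairs are conjugate to $(\nu,\nu^2)$ or to $(\nu^2,\nu)$, with stabilizer of order $7$. These two classes are distinct and are exchanged by $\sigma$, while $\sigma^2$ fixes such pairs. They contribute $N(\nu^3)/7$ transpositions, which is an odd number.

A noncommuting pair has trivial stabilizer and is conjugate to $(\nu,\nu_j)$, where $j$ is determined by the trace $2-j$ of the product $z=\nu\nu_j$. So $\sigma$ takes $(\nu,\nu_j)$ to its conjugate by a unique $w\in H$. As $\sigma^2$ conjugates the pair by $z$, we have $w^2=z$ in $H$. This part of $\Omega$ is the set counted by $N(z)$, and $\sigma$ acts on it as conjugation by $w^{-1}$.

For $j=1,4$ the element $z$ has order $3,7$ in $H$, so $w$ has odd order. For $j=2$ the element $w$ has order $4$. It acts freely, because the centralizer of $y_0$ in $H$ has order $3$. This gives $N(z)/4$ cycles of length $4$, which is an even number. So $\sigma$ is odd.
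\end{proof}

\subsection{Short elements of the kernel}

To show that $\phi$ has no further symmetry, we recover $K$ from the short elements of $\ker\phi$. For $\delta\in\Delta$ let $\|\delta\|$ be the edge distance from $\tilde x$ to $\delta\tilde x$. For a torsion-free subgroup $N\subset\Delta$ of finite index, let $d(N)$ be the diameter of the $1$-skeleton of $N\bs\Hf$.

\begin{lemma}\label{lem:diam}
As the systole of $N\bs\Hf$ tends to infinity, $d(N)/[\Delta:N]$ tends to $0$.
\end{lemma}
\begin{proof}
Let $b(\rho)$ be the least number of vertices in an edge ball of radius $\rho$ in $\Hf$. It grows exponentially. If the systole is large in terms of $\rho$, these balls embed in $N\bs\Hf$. A diameter of $N\bs\Hf$ passes through the centers of at least $d(N)/(2\rho+1)$ disjoint such balls. The number of vertices is proportional to the index, so $d(N)/[\Delta:N]$ is at most a constant times $(2\rho+1)/b(\rho)$.
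\end{proof}

\begin{lemma}\label{lem:gens}
The group $K$ is generated by elements $\delta$ with $\|\delta\|\le2d(K)+1$ and $\phi(\delta)^{252}=1$.
\end{lemma}
\begin{proof}
Take a spanning tree of shortest paths from $x$ in the $1$-skeleton of $C$. The remaining edges give generators of length at most $2d(K)+1$, each conjugate to a simple loop. Pushing $x$ along a simple loop gives $T_1T_2^{-1}$, where $T_1,T_2$ are Dehn twists about disjoint curves. Each $T_i^3$ lifts to a product of Dehn twists about disjoint curves in $D\ssm X$. The $84$th power of such a product acts trivially on $\Omega$, since $H$ has exponent $84$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $s\ge8$. If $\delta\in\ker\phi$ and $\delta\notin K'$, then $\|\delta\|\ge(g_D-1)/12-2d(K')-1$.
\end{lemma}
\begin{proof}
Let $\tau\ne1$ be the isometry of $D$ induced by $\delta$, and let $\rho$ be the rank of $1-\tau$ on $H_1(D;\F_2)$. We bound $\rho$ from below and from above.

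For the lower bound we may replace $\tau$ by a power of prime order. Let $g'$ be the genus of $D/\tau$. If the order is odd, then the rank is $2g_D-2g'\ge g_D-1$.

If the order is $2$, then $1-\tau$ is the projection to $H_1(D/\tau;\F_2)$ followed by the transfer. The first map has a cokernel of dimension at most $1$, and the second is its dual. So the rank is at least $2g'-2=g_D-1-m/2$, where $m$ is the number of fixed points. Two fixed points at distance $t$ give a closed geodesic of length $2t$. So the open disks of radius $2$ about the fixed points are embedded and disjoint. Each has area more than $4\pi$, whence $m\le g_D-1$. In both cases $\rho\ge(g_D-1)/2$.

For the upper bound put $d=d(K')$. Take a shortest edge path from $\delta\tilde x$ to $\tilde x$, project it to $C$, and take its three lifts to $D$. The element $\delta$ acts on $(D,X)$ as $\tau$ followed by a push along these three paths.

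Add to these paths shortest paths from $x_0$ to $x_1$ and to $x_2$. Add also two loops at $x_0$, of length at most $2d+1$, with odd intersection number. Such loops exist because loops of this length generate $H_1(D)$. We obtain a connected graph $\Theta$ with at most $3\|\delta\|+6d+2$ edges.

Let $\gamma$ be a loop that misses $\Theta'=\Theta\cup\tau^{-1}\Theta$. Choose a regular neighborhood of $\Theta$ that misses $\gamma$ and $\tau\gamma$. The push can be supported in this neighborhood, so $\delta$ takes $\gamma$ to $\tau\gamma$. The neighborhood is connected and of positive genus, so it contains a one-holed torus $W\supset X$. As $\delta$ fixes the elements given by Lemma~\ref{lem:test}, we have $v(\gamma)\equiv v(\tau\gamma)$ modulo $2$ for every $v$.

So $\tau$ fixes the image of $H_1(D\ssm\Theta';\F_2)$ in $H_1(D;\F_2)$. By duality this image has codimension at most $\dim H^1(\Theta';\F_2)$. Hence $\rho\le6\|\delta\|+12d+4$, and the lemma follows.
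\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $s\to\infty$ in Proposition~\ref{prop:pair}. Then $g_D$ and $n=|\Omega|$ tend to infinity. Note that $g_D-1$ is proportional to $[\Delta:K']$. By Lemmas~\ref{lem:diam} and~\ref{lem:short}, for large $s$,
\begin{equation}\label{eq:short}
\delta\in\ker\phi\ \text{ and }\ \|\delta\|\le g_D/20\quad\Longrightarrow\quad\delta\in K' .
\end{equation}
The group $\Delta$ has finitely many conjugacy classes of torsion elements, and $K'$ is torsion-free. So $\ker\phi$ is torsion-free for large $s$.

Let $\Phi:\Ac_{\tG}\to\Sf_n$ be the action on $\Omega$. By Proposition~\ref{prop:sign} its sign is $\epsilon$, which is trivial on $\Delta$. With Proposition~\ref{prop:alt} this gives $\phi(\Delta)=\Af_n$. For $\alpha\in\Ac_{\tG}$, the map $\phi\circ\alpha$ is the conjugate of $\phi$ by $\Phi(\alpha)$. It is conjugate to $\phi$ under $\Af_n$ exactly when $\Phi(\alpha)$ is even. So $\tG\subset\tG_\phi$ and $\G_\phi\cap\tG=\G$.

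Suppose that some $\alpha\in\Ac\ssm\Ac_{\tG}$ preserves $\ker\phi$. It is induced by an orientation-preserving homeomorphism of $\Hf$ fixing $\tilde x$. So the construction applied to $\alpha(K')\subset\alpha(K)$ gives an action of $\Delta$ with kernel $\alpha(\ker\phi)=\ker\phi$.

Apply Lemma~\ref{lem:gens} to this pair. It shows that $\alpha(K)$ is generated by elements $\delta$ with $\delta^{252}\in\ker\phi$ and $\|\delta^{252}\|\le252\,(2d(\alpha(K))+1)$. By Proposition~\ref{prop:pair}(c) and Lemma~\ref{lem:diam}, this bound is at most $g_D/20$ for large $s$, uniformly in $\alpha$. By \eqref{eq:short}, the group $\alpha(K)K/K$ is then generated by elements of order dividing $252$. Such a group has no quotient of order $5$, contrary to Proposition~\ref{prop:pair}(b). So $\tG_\phi=\tG$ and $\G_\phi=\G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For the type $(0;3,2,2,2)$ we have $M=\PSL_2(\Z)$, and every finite index subgroup is a level subgroup. Apply Theorem~\ref{thm:general} with $n\ge7$, together with the description of the base and of the action of $\Out(\Af_n)$ in \S\ref{sec:setup}.
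\end{proof}

\end{document}
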